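\documentclass[fleqn]{article}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\re}{\operatorname{Re}}

\title{Slow weak mixing, spectral gap and rank one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which measure preserving actions of a locally compact second countable group share each of their rigidity sequences with a weak mixing action. The exceptions are exactly the actions whose closure is a compact group on which the acting group has spectral gap. Thus the theorem of Adams for $\Z$, extended by Ackelsberg to countable abelian groups, holds for all countable amenable groups and fails for nonabelian free groups of finite rank. For countable amenable groups, weak mixing is generic among the actions that are rigid on a fixed rigidity sequence of a free action. It follows that every rigidity sequence of an ergodic discrete spectrum transformation is realized by a weak mixing transformation of rank one. We also construct a rigidity sequence that no rank one transformation realizes.
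\end{abstract}

\section{Introduction}
Let $G$ be a noncompact, locally compact, second countable group, such as a countably infinite group. A weak mixing action of $G$ makes sets nearly independent at most times, while a rigid action returns to the identity along some sequence of times. Adams \cite{Ada15} proved for $G=\Z$ that the first behavior does not restrict the times at which the second occurs. Every rigidity sequence of an ergodic transformation of a nonatomic probability space is a rigidity sequence of a weak mixing transformation. He suggested that his techniques should extend to other groups, including amenable groups. We find the exact range of validity of the theorem.

Given an action $R$ of $G$ on a Lebesgue probability space $(X,\mu)$, let $K_R$ be the closure of $R(G)$ in the group $\Aut(X,\mu)$ with its weak topology. Call $R$ \emph{gapped} if $K_R$ is compact and the translation action of $G$ on $K_R$ has spectral gap, that is, $L^2_0(K_R)$ does not have almost invariant vectors.

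\begin{theorem}\label{main}
Let $R$ be a measure preserving action of $G$.
\begin{enumerate}
\item If $R$ is not gapped, then for every rigidity sequence $\rho_n$ of $R$ there is a weak mixing action $T$ which is rigid on $\rho_n$. One can arrange that every rigidity sequence of $T$ is a rigidity sequence of $R$, and that $T$ is free if $R$ is faithful.
\item If $R$ is gapped, then $R$ has a rigidity sequence $\rho_n$ such that every action which is rigid on $\rho_n$ extends to a continuous action of $K_R$. No weak mixing action is rigid on this sequence.
\end{enumerate}
\end{theorem}

When $G$ is amenable, $R$ is gapped only if $R(G)$ itself is compact (Corollary \ref{amenable}). So Adams' theorem holds for every countable amenable group. Among infinite finitely generated subgroups of $GL_d(\Q)$, it holds precisely for the virtually solvable ones (Corollary \ref{linear}).

For countable amenable groups we prove more, and the results are new already for $\Z$. Let $\mathcal A_\rho$ be the set of actions on a fixed nonatomic space which are rigid on $\rho_n$. It is a Polish space under weak convergence at each group element and uniformly along the sequence (see Section \ref{multiplex}).

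\begin{theorem}\label{generic}
Let $G$ be countably infinite and amenable, and let $\rho_n$ be a rigidity sequence of a free action $R$. Then the conjugacy class of $R$ is dense in $\mathcal A_\rho$, and the free weak mixing actions form a dense $G_\delta$ subset of $\mathcal A_\rho$.
\end{theorem}

Consequently $T$ can be chosen to retain any conjugacy invariant $G_\delta$ property of $R$. Rank one is such a property. It is then natural to ask whether rank one can always be achieved, and we show that it cannot.

\begin{theorem}\label{rankone}
Let $G=\Z$.
\begin{enumerate}
\item Every rigidity sequence of a rank one transformation, and in particular of an ergodic transformation with discrete spectrum on a nonatomic space, is a rigidity sequence of a weak mixing rank one transformation.
\item There is a rigidity sequence of a weak mixing transformation on which no rank one transformation is rigid.
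\end{enumerate}
\end{theorem}

Here are the definitions. An action is a continuous homomorphism $G\to\Aut(X,\mu)$, and representations are strongly continuous and unitary or orthogonal. An action or representation is \emph{rigid} on a sequence $\rho_n\to\infty$ in $G$ if the images of $\rho_n$ converge to the identity. A nonzero representation is \emph{weak mixing} if it has no nonzero finite dimensional invariant subspace. An action on a nonatomic space is weak mixing if its representation on $L^2_0(X)$ is. A transformation of a nonatomic probability space has \emph{rank one} if it has a sequence of Rokhlin towers such that every measurable set is a limit of unions of levels of these towers. The heights then tend to infinity, and the measures of the residuals tend to zero.

The systematic study of rigidity sequences began with Bergelson, del Junco, Lema\'nczyk and Rosenblatt \cite{BdJLR} and Eisner and Grivaux \cite{EG}. Spectral proofs and extensions of Adams' theorem were given by Fayad and Thouvenot \cite{FT}, Badea and Grivaux \cite{BG}, and Badea, Grivaux and Matheron \cite{BGM}. An infinite measure version appears in \cite{AdaInf}. The closest predecessor of Theorem \ref{main} is due to Ackelsberg \cite{Ack}, who treated countable abelian groups, including the statement about free actions. The spectral arguments in these papers use measures on the dual group. We keep one idea from \cite{FT}, namely to average many objects which fail to be rigid at different times. In \cite{BGM} this takes the form of Mazur's theorem. We combine it with the classical passage from almost invariant vectors to unbounded cocycles and Gaussian actions, for which see \cite{BHV}.

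Theorem \ref{generic} is a version of the conjugacy lemma and the category theorem of Halmos \cite{Hal} in which a whole rigidity sequence is held fixed. Category arguments in the weak topology give rigidity only on a subsequence of a prescribed sequence; see \cite{BdJLR} and the recent paper \cite{KSZ}. Our topology is analogous to the one introduced by Tikhonov \cite{Tik} for mixing transformations, in which Bashtanov \cite{Bas} proved that rank one is generic. Weak mixing rank one transformations were constructed for special rigidity sequences in \cite{BdJLR}. Fayad and Kanigowski \cite{FK} and Griesmer \cite{Gri} found rigidity sequences which no ergodic discrete spectrum transformation realizes. The second part of Theorem \ref{rankone} excludes the larger class of rank one transformations. Like Griesmer's construction it uses Hamming balls, and it also uses the linearity test of \cite{BLR} with the Fourier analysis of \cite{BCHKS}.

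\section{Cocycle Constructions}
In this section we turn almost invariant vectors into a weak mixing representation, without losing a given rigidity sequence.

\subsection{Averaging over Scales}
\begin{lemma}\label{average}
Let $U$ be a representation which is rigid on $\rho_n$ and has almost invariant vectors. Given a compact set $C\subset G$ and $\epsilon>0$, some finite multiple of $U$ has a unit vector $\eta$ such that
\[
\|U_g\eta-\eta\|^2\le\epsilon\quad\mbox{for all }g\in C\cup\{\rho_n:n\in\N\}.
\]
\end{lemma}
\begin{proof}
Fix $N\ge 8/\epsilon$ and set $n_0=0$. For $i=1,\dots,N$ in turn, choose a unit vector $\xi_i$ with $\|U_g\xi_i-\xi_i\|^2\le\epsilon/2$ for $g\in C\cup\{\rho_n:n\le n_{i-1}\}$. Then use rigidity to choose $n_i>n_{i-1}$ such that the same bound holds for $g=\rho_n$ whenever $n>n_i$. For each $g$ in the statement, the bound fails for at most one $i$. Hence $\eta=N^{-1/2}(\xi_1,\dots,\xi_N)$ satisfies $\|U_g\eta-\eta\|^2\le\epsilon/2+4/N\le\epsilon$.
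\end{proof}

\subsection{The Limiting Representation}
\begin{proposition}\label{limit}
Suppose $U$ is rigid on $\rho_n$, has almost invariant vectors, and has no nonzero invariant vector. Then some weak mixing orthogonal representation $\pi$ is rigid on $\rho_n$.
\end{proposition}
\begin{proof}
Let $C_j$ be increasing compact sets whose interiors cover $G$. Let $\eta_j$ be given by Lemma \ref{average} for $C_j$ and $\epsilon=4^{-j}$. In a countable multiple $V$ of $U$, define
\[
b(g)=\bigoplus_{j\ge1}2^{j/2}(U_g\eta_j-\eta_j).
\]
The series for $\|b(g)\|^2$ converges uniformly on compact sets and on $\{\rho_n\}$. Thus $b$ is continuous and $b(\rho_n)\to0$. Since $b(gh)=b(g)+V_gb(h)$, the formula $\alpha_gv=V_gv+b(g)$ defines a continuous isometric action. As $V$ is rigid on $\rho_n$, we have $\alpha_{\rho_n}v\to v$ for every $v$.

If $\sup_g\|U_g\eta_j-\eta_j\|<1$, then the vector of least norm in the closed convex hull of the orbit of $\eta_j$ is nonzero and invariant. This is impossible, so $\sup_g\|b(g)\|^2\ge2^j$ for all $j$. Choose $g_k$ with $\|b(g_k)\|\to\infty$.

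The kernel $\exp(-\|v-w\|^2)$ is positive definite. Hence there is a real Hilbert space spanned by unit vectors $\Phi(v)$ with $\langle\Phi(v),\Phi(w)\rangle=\exp(-\|v-w\|^2)$. Define $\pi_g\Phi(v)=\Phi(\alpha_gv)$. Then
\[
\langle\pi_g\Phi(v),\Phi(w)\rangle=\exp(-\|\alpha_gv-w\|^2).
\]
Therefore $\pi_{\rho_n}$ tends to the identity, while $\pi_{g_k}$ tends weakly to zero. The latter excludes finite dimensional invariant subspaces.
\end{proof}

\section{Spectral Gap}
This section proves the converse direction.

\begin{proposition}\label{gap}
Let $\iota:G\to K$ be a continuous homomorphism with dense image in a compact metrizable group, and suppose the action of $G$ on $K$ has spectral gap. Then there is a sequence $\rho_n\to\infty$ with $\iota(\rho_n)\to e$ such that every unitary representation of $G$ which is rigid on $\rho_n$ extends continuously to $K$.
\end{proposition}

Functions on $K$ will be regarded as functions on $G$ through $\iota$. Let $\mathcal P$ be the set of continuous positive definite functions $\varphi$ on $G$ with $\varphi(e)\le1$. It is weak* compact in $L^\infty(G)$ \cite[Appendix C.5]{BHV}.

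\subsection{Means of Positive Definite Functions}
Let $\beta$ be a probability measure equivalent to Haar measure on $G$. Let $\nu_1$ be the law of $g^{-1}h$, where $g,h$ are independent with law $\beta$, and let $\nu_k=\nu_1^{*k}$. For a representation $\pi$, the operator $\pi(\nu_1)=\pi(\beta)^*\pi(\beta)$ is a positive contraction whose fixed vectors are the invariant vectors of $\pi$. So for $\varphi(g)=\langle\pi_gv,v\rangle$, the numbers $\nu_k(\varphi)=\int\varphi\,d\nu_k$ decrease to a limit $M(\varphi)$, which is the squared norm of the invariant part of $v$.

Every compact set $D\subset G$ satisfies
\begin{equation}\label{escape}
\nu_k(D)\to0.
\end{equation}
Indeed, the regular representation of $G$ has no nonzero invariant vector, and it has a nonnegative positive definite coefficient which is at least $1$ on $D$.

Let $\tau$ be the norm of the averaging operator given by $\nu_1$ on $L^2_0(K)$. Then $\tau<1$. Otherwise, coefficients of unit vectors in $L^2_0(K)$ would tend to $1$ in $\nu_1$-measure, hence weak*, and hence uniformly on compact sets by Raikov's theorem \cite[Appendix C.5]{BHV}. This contradicts the spectral gap. Every nontrivial irreducible representation of $K$ occurs in $L^2_0(K)$. So a continuous positive definite function $\psi$ on $K$ satisfies
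\begin{equation}\label{rate}
M(\psi)=\int_K\psi,\qquad 0\le\nu_k(\psi)-M(\psi)\le\tau^k\psi(e).
\end{equation}

Given $\pi$, let $H_c$ be the closed span of the finite dimensional invariant subspaces on which $\pi$ extends continuously to $K$. Then $\pi$ extends continuously to $K$ on $H_c$. Splitting a vector along $H_c\oplus H_c^\perp$ writes each $\varphi\in\mathcal P$ as $\varphi_c+\varphi_s$, with both terms positive definite. If $f$ is continuous and positive definite on $K$, then
\begin{equation}\label{singular}
M(f\varphi_s)=0.
\end{equation}
This is because $H_c^\perp\otimes\sigma$ has no nonzero invariant vector when $\sigma$ is a finite dimensional representation of $K$. Such a vector would give a nonzero intertwiner from $\bar\sigma$ into $H_c^\perp$.

\subsection{Parameter Choice}
Put $\epsilon=1/10$. Let $U_j$ be a decreasing base of open neighborhoods of $e$ in $K$. Choose continuous positive definite functions $f_j\ge0$ on $K$, supported in $U_j$, with integral $1$. Choose $k_j$ with $\tau^{k_j}f_j(e)\le\epsilon$. Let $D_j$ be increasing compact sets whose interiors cover $G$, and put $W_j=\iota^{-1}(U_j)\setminus D_j$. Say that $\varphi\in\mathcal P$ is \emph{large} on a set if $\re\varphi\ge1-\epsilon$ there. For an open set, this is a weak* closed condition.

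\begin{lemma}\label{compact}
For each $j$ there is a relatively compact open set $V_j\subset W_j$ such that every $\varphi\in\mathcal P$ which is large on $V_j$ satisfies
\begin{align}
\nu_{k_j}(f_j\varphi)&>1-2\epsilon,\label{start}\\
\nu_j(f_i\varphi)&>\nu_{k_i}(f_i\varphi)-4\epsilon\qquad(1\le i\le j).\label{chain}
\end{align}
\end{lemma}
\begin{proof}
First suppose that $\varphi$ is large on all of $W_j$. Then $f_j\re\varphi\ge(1-\epsilon)f_j$ outside $D_j$. By (\ref{escape}) we get $M(f_j\varphi)\ge1-\epsilon$, which implies (\ref{start}). By (\ref{rate}) and (\ref{singular}),
\[
1-\epsilon\le M(f_j\varphi)=\int_Kf_j\varphi_c\le\varphi_c(e),
\]
so $\varphi_s(e)\le\epsilon$. For every $i$ it follows that $\nu_{k_i}(f_i\varphi_s)\le\epsilon\,\nu_{k_i}(f_i)\le2\epsilon$. Applying (\ref{rate}) to $f_i\varphi_c$ gives
\[
\nu_j(f_i\varphi)\ge M(f_i\varphi)=M(f_i\varphi_c)\ge\nu_{k_i}(f_i\varphi_c)-\epsilon\ge\nu_{k_i}(f_i\varphi)-3\epsilon.
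\]
Thus (\ref{chain}) holds as well.

Since the $\nu_k$ are absolutely continuous, (\ref{start}) and (\ref{chain}) define a weak* open subset of $\mathcal P$. As $V$ runs through the relatively compact open subsets of $W_j$, the sets $\{\varphi\mbox{ large on }V\}$ form a downward directed family of compact sets. We have shown that their intersection lies in this open subset. Hence one of them does.
\end{proof}

\subsection{Extension Proof}
\begin{proof}[Proof of Proposition \ref{gap}]
Each $V_j$ is nonempty, since $\varphi=0$ violates (\ref{start}). Let $O_j$ be a decreasing base of open neighborhoods of $e$ in $G$, and choose a finite set $F_j\subset V_j$ with $V_j\subset F_jO_j$. Let $\rho_n$ list the elements of $F_1$, then those of $F_2$, and so on. Since $F_j\subset W_j$, we have $\rho_n\to\infty$ and $\iota(\rho_n)\to e$.

Let $\pi$ be rigid on $\rho_n$. Suppose there is a unit vector $v\in H_c^\perp$, and let $\varphi(g)=\langle\pi_gv,v\rangle$. For $s\in F_j$ and $t\in O_j$,
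\[
\|\pi_{st}v-v\|\le\|\pi_sv-v\|+\|\pi_tv-v\|,
\]
and the right side tends to zero uniformly as $j\to\infty$. So there is $i$ such that $\varphi$ is large on $V_j$ for all $j\ge i$. Using (\ref{start}) at stage $i$ and (\ref{chain}) at stage $j$, we get $\nu_j(f_i\varphi)>1-6\epsilon$ for all $j\ge i$. Hence $M(f_i\varphi)\ge1-6\epsilon>0$, contrary to (\ref{singular}). Therefore $H_c$ is the whole space.
\end{proof}

\section{Multiplexing Partitions}\label{multiplex}
In this section $G$ is countably infinite and amenable, and $(X,\mu)$ is nonatomic. For finite $F\subset G$, write $Q_F=F\cup\{\rho_n:n\in\N\}$. A base of neighborhoods of $S\in\mathcal A_\rho$ is given by the conditions
\[
\sup_{g\in Q_F}\ \max_{a,b}\ |\mu(S'_gP_a\cap P_b)-\mu(S_gP_a\cap P_b)|<\epsilon
\]
on $S'$, where $P=\{P_a\}$ is a finite partition. Record $S$ together with the map $n\mapsto S_{\rho_n}$, sending $\infty$ to the identity. This identifies $\mathcal A_\rho$ with a closed subset of
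\[
\Aut(X,\mu)^G\times C(\N\cup\{\infty\},\Aut(X,\mu)).
\]
So $\mathcal A_\rho$ is Polish. Fix a free action $R\in\mathcal A_\rho$.

\subsection{Switching Sets}
\begin{lemma}\label{switch}
Let $F\subset G$ be finite, $\mathcal C$ a finite partition, $m\in\N$ and $0<\eta<1$. There is a partition $D_1,\dots,D_m$, independent of $\mathcal C$, such that $|\mu(D_j)-1/m|<\eta$ for all $j$, and for every $g\in Q_F$,
\[
\mu\{x: x\mbox{ and }R_gx\mbox{ lie in different sets }D_j\}<\eta.
\]
\end{lemma}
\begin{proof}
By \cite{OW}, the orbit relation of $R$ is, off a null set, an increasing union of Borel equivalence relations with finite classes. Given finitely many $g\in G$, one of these relations contains $(x,R_gx)$ for all such $g$ and all $x$ outside a set of arbitrarily small measure. Its invariant sets form a nonatomic $\sigma$-algebra. By Lyapunov's convexity theorem, one of these invariant sets contains exactly half of each element of any prescribed finite partition. Thus there are such halving sets $B$ with $\mu(R_g^{-1}B\triangle B)$ arbitrarily small for any prescribed finite set of $g$.

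Choose $N$ with $4m\beta_N<\eta$, where $\beta_N=\max_k\binom Nk2^{-N}$. Set $n_0=0$. For $i=1,\dots,N$ in turn, choose $B_i$ halving every element of the partition generated by $\mathcal C,B_1,\dots,B_{i-1}$, with
\[
\mu(R_g^{-1}B_i\triangle B_i)<\eta/(2N)
\]
for $g\in F\cup\{\rho_n:n\le n_{i-1}\}$. Choose $n_i>n_{i-1}$ so that this also holds for $g=\rho_n$ with $n>n_i$.

The function $Z=\sum_i1_{B_i}$ is binomially distributed and independent of $\mathcal C$. For $g\in Q_F$ the displayed bound fails for at most one $i$. Hence $|Z(R_gx)-Z(x)|\le1$ outside a set of measure less than $\eta/2$. Cut $\{0,\dots,N\}$ into $m$ intervals whose binomial probabilities are within $\beta_N$ of $1/m$, and let the $D_j$ be their preimages under $Z$. The probability that $Z$ is an endpoint of one of these intervals is at most $2m\beta_N<\eta/2$. This proves the lemma.
\end{proof}

\subsection{Approximation}
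\begin{proposition}\label{dense}
The conjugacy class of $R$ is dense in $\mathcal A_\rho$.
\end{proposition}
\begin{proof}
Fix $S\in\mathcal A_\rho$, a finite partition $P$, a finite set $F$ and $0<\epsilon<1$. Take $m>1/\epsilon$ and $\eta=\epsilon/(3m+1)$. We use the conjugacy lemma for amenable groups: the conjugates of a free action are dense in the space of all actions, in the topology of weak convergence at each group element \cite{FW}, \cite[Section 13]{Kec}.

Set $n_0=0$. For $j=1,\dots,m$ in turn, this lemma gives a partition $P^j$ with $\mu(P^j_a)=\mu(P_a)$ and
\begin{equation}\label{profile}
|\mu(R_gP^j_a\cap P^j_b)-\mu(S_gP_a\cap P_b)|<\epsilon
\end{equation}
for all $a,b$ and all $g\in F\cup\{\rho_n:n\le n_{j-1}\}$. Along $\rho_n$, both terms tend to $\mu(P_a\cap P_b)$. So we can choose $n_j>n_{j-1}$ such that (\ref{profile}) also holds for $g=\rho_n$ with $n>n_j$. For $g\in Q_F$ it fails for at most one $j$. Therefore
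\begin{equation}\label{mean}
\Big|\frac1m\sum_{j=1}^m\mu(R_gP^j_a\cap P^j_b)-\mu(S_gP_a\cap P_b)\Big|<2\epsilon.
\end{equation}

By rigidity, there is a finite partition $\mathcal C$, refining every $P^j$, such that each set $E=R_gP^j_a\cap P^j_b$ with $g\in Q_F$ is within $\eta$ of a union of elements of $\mathcal C$. Take $D_1,\dots,D_m$ from Lemma \ref{switch}. Each of these sets $E$ then satisfies $|\mu(D_j\cap E)-\mu(E)/m|<3\eta$. Define a new partition by
\[
P'_a=\bigcup_{j=1}^m(D_j\cap P^j_a).
\]
Independence gives $\mu(P'_a)=\mu(P_a)$. For $g\in Q_F$, Lemma \ref{switch} gives
\[
\Big|\mu(R_gP'_a\cap P'_b)-\sum_{j=1}^m\mu(D_j\cap R_gP^j_a\cap P^j_b)\Big|<\eta.
\]
Together with (\ref{mean}), this shows that $|\mu(R_gP'_a\cap P'_b)-\mu(S_gP_a\cap P_b)|<3\epsilon$ on $Q_F$. Conjugating $R$ by an automorphism which carries $P'$ to $P$ completes the proof.
\end{proof}

\section{A Rank One Obstruction}
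Now $G=\Z$. Write $\T=\mathbb R/\Z$, let $|t|_\T$ be the distance to $0$ in $\T$, and put $e_n(z)=\exp(2\pi inz)$.

\subsection{The Key Idea}
A function which is constant on the levels of a tower of height $h$, and on its residual, has at most $(h+1)^2$ names of length $h$. We will design a sequence for which rigidity forces far more than $(h+1)^2$ powers of $T$ to act differently on a given function, although each of them acts nearly like a polynomial in $T$ of degree much less than $h$. Each such power produces its own name, which gives a contradiction.

\subsection{Sequence Definition}
For $\ell\ge1$, choose a prime $p_\ell$ with $2^\ell<p_\ell<2^{\ell+1}$. For $\omega\in[0,1)$, let $x_\ell(\omega)=\lfloor p_\ell\omega\rfloor\in\F_{p_\ell}$. List the pairs $(\ell,j)$ with $0\le j<p_\ell$ in order of nondecreasing $\ell+j$. The position $r=r(\ell,j)$ of a pair satisfies $\ell\le r\le(\ell+j)^2$. Set
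\[
t_r(\omega)=x_\ell(\omega)^j/p_\ell\in\T,\qquad N_r=4^{r^2},
\]
where $0^0=1$. Starting from $\theta_0=0$, let $\theta_r=\theta_{r-1}+c_r/N_r$, where $c_r(\omega)\in[0,1)$ is chosen so that $N_r\theta_r=t_r$ in $\T$. The limit $\theta:[0,1)\to\T$ is measurable, and
\[
|N_r\theta-t_r|_\T\le N_r\sum_{r'>r}1/N_{r'}\le16^{-r}.
\]
Taking $j=1$ shows that $\theta(\omega)$ determines every $x_\ell(\omega)$. So $\theta$ is injective, and the image $\sigma$ of Lebesgue measure under $\theta$ is continuous.

Fix $\ell$, write $p=p_\ell$, and let $V_\ell$ be the vector space of all functions $\F_p\to\F_p$. Each $a\in V_\ell$ is uniquely a polynomial $\sum_{j<p}a_jx^j$ with $a_j\in\{0,\dots,p-1\}$. Put $n_a=\sum_ja_jN_{r(\ell,j)}$. Then
\begin{equation}\label{code}
|n_a\theta(\omega)-a(x_\ell(\omega))/p|_\T\le p\sum_{r\ge\ell}16^{-r}\le4\cdot8^{-\ell}.
\end{equation}
Let $\gamma_\ell$ be the minimum over $a\in V_\ell$ of $\int_0^1|\theta-a(x_\ell)/p|_\T\,d\omega$, attained at $a^*$. Approximation by step functions shows that $\gamma_\ell\to0$. Define
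\[
d(n)=\int|nz|_\T\,d\sigma(z),\qquad
A_\ell=\{n\in\Z:|n|\le2\max_{a\in V_\ell}n_a,\ d(n)\le\gamma_\ell+\ell^{-1/2}\}.
\]
Put $k=\lfloor p/\sqrt\ell\rfloor$. By (\ref{code}), for large $\ell$ the set $A_\ell$ contains
\begin{enumerate}
\item[(i)] $n_a+n_b-n_{a+b}$ for all $a,b\in V_\ell$;
\item[(ii)] $n_a$ whenever $|\supp a|\le k$;
\item[(iii)] $n_{a^*}-1$.
\end{enumerate}

Since $\sigma$ is continuous, $d(n)>0$ for $n\ne0$. So each nonzero integer lies in only finitely many $A_\ell$, and by (ii) the union of the $A_\ell$ contains infinitely many positive integers. Let $\rho_n$ be their increasing enumeration. Each $A_\ell$ is finite, so $d(\rho_n)\to0$ and
\begin{equation}\label{sigma}
\hat\sigma(\rho_n)\to1.
\end{equation}

\subsection{Separated Powers of Low Degree}
Below, $\epsilon>0$ is smaller than a suitable absolute constant, and the constants in $O(\cdot)$ are absolute.

\begin{lemma}\label{many}
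Let $\ell$ be sufficiently large in terms of $\epsilon$. Let $\nu$ be a probability measure on $\T$ such that, in the norm of $L^2(\nu)$,
\[
\|e_1+1\|\le\epsilon,\qquad\|e_n-1\|\le\epsilon\quad(n\in A_\ell).
\]
Then there is a set $\Lambda$ of at least $\exp(2^{\ell/2})$ integers with the following properties.
\begin{enumerate}
\item $\|e_n-e_{n'}\|\ge1/2$ for distinct $n,n'\in\Lambda$.
\item For each $n\in\Lambda$ there is a trigonometric polynomial $q_n$ of degree at most $\exp(2\ell^5)$ with $|q_n|\le1$ and $\|e_n-q_n\|=O(\epsilon)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $V=V_\ell$, $u_a=e_{n_a}$ and $\zeta=\exp(2\pi i/p)$. For $a,s\in V$, put $a\cdot s=\sum_xa(x)s(x)$. The symbol $\E$ denotes a uniform average.

\emph{Step 1: linearization.} By (i), $\|u_au_b-u_{a+b}\|\le\epsilon$. For each $z\in\T$, expand $u_a(z)=\sum_{s\in V}c_s(z)\zeta^{a\cdot s}$. Then $\sum_s|c_s|^2=1$ and
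\[
\re\,\E_{a,b}\,u_au_b\overline{u_{a+b}}=\sum_s|c_s|^2\re c_s\le\max_s\re c_s.
\]
Choose measurably $s(z)\in V$ attaining the maximum, and put $\chi_a(z)=\zeta^{a\cdot s(z)}$. The left side has integral at least $1-\epsilon^2/2$. Hence
\[
\E_a\|u_a-\chi_a\|^2=2-2\int\re c_{s(z)}(z)\,d\nu(z)\le\epsilon^2.
\]
Since $\chi_{a+b}=\chi_a\chi_b$, for every $b\in V$ we obtain
\begin{equation}\label{linearize}
\|u_b-\chi_b\|\le\E_a\big(\|u_au_b-u_{a+b}\|+\|u_{a+b}-\chi_{a+b}\|+\|u_a-\chi_a\|\big)\le3\epsilon.
\end{equation}

\emph{Step 2: the support of $s(z)$.} By (iii) and (\ref{linearize}), $\|\chi_{a^*}+1\|\le5\epsilon$, so $\nu\{s=0\}\le7\epsilon^2$. Let $E\subset\F_p$ have $k$ elements. By (ii) and (\ref{linearize}), $\|\chi_a-1\|^2\le16\epsilon^2$ for every $a$ supported in $E$. Averaging over these $a$ gives
\begin{equation}\label{hit}
\nu\{\supp s\cap E\ne\emptyset\}\le8\epsilon^2.
\end{equation}
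A random set of $k$ elements misses a given set of at least $\ell$ elements with probability at most $(1-k/p)^\ell\le1/2$. Averaging (\ref{hit}) over $E$ therefore gives
\begin{equation}\label{sparse}
\nu\{|\supp s|\ge\ell\}\le16\epsilon^2.
\end{equation}
For $x\in\F_p$, let $w(x)=\nu\{|\supp s|<\ell,\ x\in\supp s\}$. Then $\sum_xw(x)\le\ell$. Let $E$ consist of $k$ points where $w$ is largest, so that $w\le\ell/k$ outside $E$. Put
\[
Z=\{z:s(z)\ne0,\ |\supp s(z)|<\ell,\ \supp s(z)\cap E=\emptyset\}.
\]
Then $\nu(Z)\ge1-31\epsilon^2\ge3/4$.

\emph{Step 3: separation.} The function $Y(a)=\re\int_Z\chi_a\,d\nu$ is even and has mean zero on $V$. Changing the single value $a(x)$ changes $Y$ by at most $2w(x)$, and does not change it if $x\in E$. Also $\sum_{x\notin E}4w(x)^2\le4\ell^2/k$. McDiarmid's inequality \cite{McD} states that a function of independent variables, with bounded differences $b_x$, exceeds its mean by at least $t$ with probability at most $\exp(-2t^2/\sum b_x^2)$. So the set $\{Y\ge1/4\}$, which contains $0$, has density at most
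\[
\exp(-k/(32\ell^2))\le\exp(-2^{\ell/2}).
\]
Take a maximal subset of $V$ in which $Y(a-a')<1/4$ for distinct $a,a'$. Its translates by $\{Y\ge1/4\}$ cover $V$, so it has at least $\exp(2^{\ell/2})$ elements. For two of these elements,
\[
\|\chi_a-\chi_{a'}\|^2=2-2\re\int\chi_{a-a'}\,d\nu\ge1.
\]
By (\ref{linearize}), the corresponding integers $n_a$ form a set $\Lambda$ with the first property.

\emph{Step 4: low degree.} Let $B\subset V$ be the space of polynomials of degree less than $2\ell$. For $b\in B$,
\[
0\le n_b\le2\ell p\,4^{81\ell^4}\le H:=\exp(\ell^5).
\]
Let $Z'$ be the set of $z$ with $|\supp s(z)|<\ell$ and $\E_{b\in B}|u_b(z)-\chi_b(z)|^2\le1/16$. By (\ref{linearize}) and (\ref{sparse}), $\nu(Z')\ge1-160\epsilon^2$.

Suppose $z,z'\in Z'$ and $s(z)\ne s(z')$. The difference $s(z)-s(z')$ is supported on fewer than $2\ell$ points. By polynomial interpolation, it is not orthogonal to $B$. Thus $b\mapsto\chi_b(z)$ and $b\mapsto\chi_b(z')$ are distinct characters of $B$, at distance $\sqrt2$ in $L^2(B)$. It follows that
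\[
\sqrt2-\tfrac12\le\max_{b\in B}|u_b(z)-u_b(z')|\le2\pi H|z-z'|_\T,
\]
so $|z-z'|_\T\ge1/(7H)$. Consequently every $\chi_a$ is $14H$-Lipschitz on $Z'$. Extend it by continuity and linear interpolation to a $14H$-Lipschitz function on $\T$ of modulus at most $1$. The Fej\'er mean $q$ of degree $\lfloor H^2\rfloor$ of this extension satisfies $|q|\le1$, and approximates it uniformly within $O(H^{-1}\log H)\le\epsilon$. Hence $\|\chi_a-q\|=O(\epsilon)$, and (\ref{linearize}) gives the second property.
\end{proof}

\subsection{Counting Names}
\begin{proposition}\label{norank}
No rank one transformation is rigid on the sequence $\rho_n$ defined above.
\end{proposition}
\begin{proof}
Suppose $T$ is such a transformation, and write $Tf=f\circ T$. Fix a small $\epsilon>0$. Alternating signs along a tall Rokhlin tower gives a function $f$ with values $\pm1$ and $\|Tf+f\|_2\le\epsilon$. Let $\nu$ be its spectral measure, so that $\|q(T)f\|_2=\|q\|_{L^2(\nu)}$ for trigonometric polynomials $q$. The sets $A_\ell$ are symmetric, and each nonzero integer lies in finitely many of them. So, by rigidity, the hypotheses of Lemma \ref{many} hold for all large $\ell$.

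Choose a tower with base $I$, arbitrarily large height $h$, and residual of measure at most $\epsilon^2$, together with a $\pm1$-valued function $f'$ which is constant on each level, equals $1$ on the residual, and satisfies $\|f-f'\|_2\le\epsilon$. Define $\ell$ by $\exp(\ell^6)\le h<\exp((\ell+1)^6)$, and put $D=\lfloor\exp(2\ell^5)\rfloor$. For large $h$, we have
\[
2D/h\le\epsilon^2,\qquad(h+1)^2<\exp(2^{\ell/2}).
\]
Let $W$ be the word formed by the values of $f'$ up the tower. Every name $(f'(T^jx))_{0\le j<h}$ consists of a final segment of $W$, a run of $1$'s, and an initial segment of $W$, any of which may be empty. So there are at most $(h+1)^2$ names. Regard each name as a function which takes its $j$th value on $T^jI$ and vanishes on the residual.

Let $n\in\Lambda$. Since $|q_n|\le1$, we have $\|T^nf'-q_n(T)f'\|_2=O(\epsilon)$. The function $q_n(T)f'$ is constant on each level $T^jI$ with $D\le j<h-D$. Let $w_n$ agree with it on these levels and vanish elsewhere. Then $\|T^nf'-w_n\|_2=O(\epsilon)$. Averaging over the base, we find $x\in I$ with
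\[
\mu(I)\sum_{j=0}^{h-1}|f'(T^{n+j}x)-w_n(T^jx)|^2\le\|T^nf'-w_n\|_2^2.
\]
Thus the name of $T^nx$ is within $O(\epsilon)$ of $w_n$ in $L^2(\mu)$, and hence within $O(\epsilon)$ of $T^nf$.

Since $|\Lambda|>(h+1)^2$, two distinct elements $n,n'\in\Lambda$ give the same name. Then $1/2\le\|T^nf-T^{n'}f\|_2=O(\epsilon)$, which is false for small $\epsilon$.
\end{proof}

\section{Weak Mixing Realization Theorems}
We can now prove the theorems stated in the introduction. We use two standard facts; see \cite[Appendix A]{BHV}. The tensor product of a weak mixing representation with any nonzero representation is weak mixing. Also, a weak mixing orthogonal representation $\pi$ on a separable space has an associated Gaussian action, whose Koopman representation is the sum of the complexified symmetric powers of $\pi$. This action is therefore weak mixing, and has the same kernel and the same rigidity sequences as $\pi$.

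\begin{proof}[Proof of Theorem \ref{main}]
Suppose $R$ is not gapped and is rigid on $\rho_n$. We first find a weak mixing orthogonal representation $\pi$ which is rigid on $\rho_n$. If $K_R$ is not compact, then the finite dimensional invariant subspaces do not span $L^2(X)$. Take the representation on their orthogonal complement, viewed as a real space. If $K_R$ is compact, then $L^2_0(K_R)$ has almost invariant vectors, has no nonzero invariant vector, and is rigid on $\rho_n$. In this case use Proposition \ref{limit}.

Let $\kappa$ be the representation of $R$ on real $L^2(X)$. Let $T_0$ be the Gaussian action of $\pi\otimes\kappa$, and let $T$ be the product of countably many copies of $T_0$. Then $T$ is weak mixing and rigid on $\rho_n$. Suppose $\pi_{g_n}\otimes\kappa_{g_n}$ tends to the identity. Since $\kappa$ contains the trivial representation, $\pi_{g_n}$ tends to the identity, and then so does $\kappa_{g_n}$. Thus every rigidity sequence of $T$ is one of $R$. In the same way, $T_0$ is faithful if $R$ is. In that case, realize $T_0$ as a continuous action on a compact metric space $Y$ with a measure of full support. The coordinates of almost every point of $Y^\N$ are dense in $Y$, so its stabilizer is trivial. Hence $T$ is free.

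If $R$ is gapped, apply Proposition \ref{gap} with $K=K_R$. The resulting sequence is a rigidity sequence of $R$. If an action is rigid on it, then its Koopman representation extends to $K_R$. The action extends too, because the automorphism group is closed in the unitary group. By the Peter--Weyl theorem, this action is not weak mixing.
\end{proof}

\begin{corollary}\label{amenable}
Let $G$ be amenable. Every rigidity sequence of $R$ is a rigidity sequence of a weak mixing action if and only if $R(G)$ is not compact. In particular, this holds for every ergodic action of a countable amenable group on a nonatomic space.
\end{corollary}
\begin{proof}
We show that $R$ is gapped exactly when $R(G)$ is compact. If $R(G)$ is compact, then by the open mapping theorem a compact subset of $G$ maps onto $K_R$, and there is spectral gap.

Suppose $K=K_R$ is compact and $R(G)\ne K$. A subgroup of positive Haar measure is open and hence closed, so the dense $\sigma$-compact subgroup $R(G)$ is null. Given a compact set $C\subset G$ and $\epsilon>0$, amenability provides a compactly supported probability density $u$ on $G$ with $\|gu-u\|_1<\epsilon$ for $g\in C$. Choose a neighborhood $O$ of $e$ in $K$ such that $R(\supp u)O$ has measure less than $\epsilon$. Let $v$ be the convolution of the image of $u$ with the normalized indicator of $O$. Then $\sqrt v$ is a unit vector in $L^2(K)$, with $\langle\sqrt v,1\rangle^2\le\epsilon$ and
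\[
\|g\sqrt v-\sqrt v\|_2^2\le\|gv-v\|_1<\epsilon\qquad(g\in C).
\]
Thus there is no spectral gap. For the last assertion, a countable compact group is finite, and cannot act ergodically on a nonatomic space.
\end{proof}

\begin{proof}[Proof of Theorem \ref{generic}]
The first assertion is Proposition \ref{dense}. Since $R(G)$ is countably infinite, it is not compact. By Theorem \ref{main} and the preceding proof, $\mathcal A_\rho$ contains a free weak mixing action. Its conjugacy class is dense, by Proposition \ref{dense}. Freeness and weak mixing are $G_\delta$ conditions in the usual topology on actions \cite[Sections 10 and 12]{Kec}, and hence also in the finer topology of $\mathcal A_\rho$.
\end{proof}

\begin{corollary}\label{inherit}
Let $G$ be countably infinite and amenable, and let $\mathcal G$ be a conjugacy invariant $G_\delta$ set of actions in the usual topology. If some free action in $\mathcal G$ is rigid on $\rho_n$, then some free weak mixing action in $\mathcal G$ is rigid on $\rho_n$.
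\end{corollary}
\begin{proof}
By Theorem \ref{generic}, $\mathcal G\cap\mathcal A_\rho$ is a dense $G_\delta$ subset of $\mathcal A_\rho$. Apply Baire's theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rankone}]
A tower for $T$ yields, after trimming its base slightly, a nearby tower for every transformation close enough to $T$. So it is an open condition to have a tower whose unions of levels approximate finitely many given sets within less than $\epsilon$. Hence rank one is a $G_\delta$ property, and Corollary \ref{inherit} applies. Ergodic transformations with discrete spectrum have rank one by a theorem of del Junco \cite{dJ}. This proves the first part.

For the second part, take $\sigma$ and $\rho_n$ from the previous section. Multiplication by $e_1$ on $L^2(\sigma)$ is weak mixing because $\sigma$ is continuous, and it is rigid on $\rho_n$ by (\ref{sigma}). The associated Gaussian transformation has the same two properties. Now apply Proposition \ref{norank}.
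\end{proof}

The next corollary gives rank one versions of examples in \cite{Ada15}. Its last case removes the additional assumptions on the sequence which were needed in \cite{BdJLR} to obtain a rank one example of finite measure.

\begin{corollary}
There is a weak mixing rank one transformation which is rigid on the increasing sequence $\rho_n$ if $|\rho_n\alpha|_\T\to0$ for some irrational $\alpha$, if $\rho_n$ divides $\rho_{n+1}$ for all $n$, or if $\rho_{n+1}/\rho_n\to\infty$.
\end{corollary}
\begin{proof}
Apply Theorem \ref{rankone} to a rotation in the first case and to an odometer in the second. In the third case, a nested interval construction gives uncountably many $\alpha$ with $|\rho_n\alpha|_\T\to0$.
\end{proof}

We finish by identifying the countable groups for which Adams' theorem holds.

\begin{corollary}\label{linear}
For a countably infinite group $G$, the following are equivalent.
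\begin{enumerate}
\item Every rigidity sequence of an ergodic action of $G$ on a nonatomic space is a rigidity sequence of a weak mixing action.
\item No homomorphism from $G$ onto a dense subgroup of an infinite compact metrizable group gives a translation action with spectral gap.
\end{enumerate}
If $G$ is a finitely generated subgroup of $GL_d(\Q)$, they hold if and only if $G$ is virtually solvable. In particular, they fail for nonabelian free groups of finite rank and for $SL_d(\Z)$, $d\ge2$.
\end{corollary}
\begin{proof}
An ergodic action $R$ on a nonatomic space has infinite $K_R$. Conversely, the translation action $R$ of a dense subgroup of an infinite compact metrizable group $K$ is ergodic on a nonatomic space, and $K_R\cong K$. So the equivalence follows from Theorem \ref{main}.

Virtually solvable groups are amenable, and are covered by Corollary \ref{amenable}. Suppose $G\subset GL_d(\Q)$ is finitely generated and not virtually solvable. Dividing its Zariski closure by the solvable radical, we obtain an infinite quotient $\Gamma\subset GL_{d'}(\Z[1/q_0])$ of $G$ whose Zariski closure has semisimple, hence perfect, identity component. For such a group, Salehi Golsefidy and Varj\'u \cite[Theorem 1]{SGV} proved that the Cayley graphs of the reductions of $\Gamma$ modulo the square-free integers prime to $q_0$, with respect to a fixed finite symmetric generating set, are expanders. This says that $\Gamma$ acts with spectral gap on its closure in $\prod_{p\nmid q_0}GL_{d'}(\F_p)$. That closure is infinite, so the second condition fails.
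\end{proof}

\end{document}
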